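\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cost}{\operatorname{cost}}

\numberwithin{equation}{section}

\begin{document}

\title{A superlinear lower bound for the flow shop problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 90B35, secondary 05B20, 11K38}
\keywords{Flow shop, row-wise rearrangements, Steinitz lemma, Walsh functions.}

\begin{abstract}
A classical consequence of the Steinitz lemma is that a flow shop with $m$ machines, largest machine load $M$ and operations of length at most one has a schedule of length at most $M+\mu(m)$, whatever the number of jobs. The known lower bounds on the best possible $\mu(m)$ are linear in $m$. We show that $\mu(m)$ is not linear: it is at least $cm\log m$. This holds although every machine may take the jobs in its own order, and it remains true if operations may be interrupted.
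\end{abstract}

\maketitle

\section{Introduction}

Let $A=\{p_j(i)\}$ be an $m\times n$ matrix with entries in $[0,1]$, and let $M$ be its largest row sum. The rows $i=0,\ldots,m-1$ are called machines, the columns $p_1,\ldots,p_n$ jobs, and the entries operations. A {\sl flow shop schedule} gives each operation a time interval of length $p_j(i)$ in $[0,\infty)$. Intervals in the same row must not overlap, and a job may start on machine $i+1$ only after it has finished on machine $i$. Thus a schedule rearranges every row of $A$ by a permutation of its own, and it is short when the partial sums of the rearranged rows keep pace with each other. In a {\sl preemptive} schedule an operation may be split into several intervals.

\medskip
The length of a schedule is the time when its last operation ends. Write $M+D(A)$ for the length of the shortest non-preemptive schedule, and let $\mu(m)$ be the supremum of $D(A)$ over all matrices with $m$ rows. That $\mu(m)$ is finite was discovered by Belov and Stolin \cite{BS} and by Sevastyanov, and independently by B\'ar\'any \cite{Bar81}. The following form of the result is Sevastyanov's, see the survey \cite{Sev94}.

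\begin{theorem}\label{th:old} $\mu(m)\le m(m-1)$.
\end{theorem}

Its proof orders the jobs by the Steinitz lemma and uses this one order in every row, and sharper Steinitz bounds lead to sharper estimates. Using different orders in different rows can help a great deal \cite{PSW}. From below, identical jobs give $\mu(m)\ge m-1$, and all lower bounds that we know of are linear in $m$.

\medskip
The function $\mu(m)$ was studied by Sevastyanov \cite{Sev95} together with a companion for open shops, where a job may visit the machines in any order. The companion has just been determined up to a constant factor by Cherniavskii et al.\ \cite{CKK}. For flow shops the question remained whether the linear lower bound is the truth. There was some reason to hope so: B\'ar\'any's matrix version of the Steinitz lemma \cite{Bar} shows that permuting the rows separately keeps the partial sums within a bound linear in the dimension, regardless of the size of the matrix. Our main result is that the answer is no.

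\begin{theorem}\label{th:main} There is an absolute constant $c>0$ such that
\[
\mu(m)\ge c\,m\log m \mbox{ for every } m\ge 2.
\]
\end{theorem}

It follows from the more precise Theorem~\ref{th:precise} below. In our examples the number of jobs is polynomial in $m$ and all entries lie in $[\frac14,\frac34]$. In Section~\ref{sec:upper} we prove an upper bound showing that $D(A)$ is of order exactly $m\log m$ for these matrices. We do not know whether $\mu(m)=O(m\log m)$.

\medskip
The closest lower bounds are those of Feige and Scheideler \cite{FS} for acyclic job shops and of Mastrolilli and Svensson \cite{MS} for flow shops. They show that the optimum can exceed both $M$ and the largest column sum by an unbounded factor. Their examples rest on operations of very different lengths, and the gap is not measured against $m$ times the longest operation.

\medskip
Our proof resembles that of \cite{Bar} in the step, going back to Chobanyan \cite{Chob}, of arranging entries in pairs and passing to half-differences. Our step works in the opposite direction, and we do not use the transference inequality itself. In \cite{Bar} signs are chosen so that the half-differences cancel. Here we pair the machines, once on each dyadic scale, and make a two-valued choice for each type of job so that the half-differences cannot cancel unless many jobs are waiting. Different scales need essentially different waiting jobs, so the scales add up, as they do in Roth's discrepancy bound \cite{Roth}.

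\section{Preparations}

Throughout, $C$ stands for absolute constants, not always the same. For an integer $k\ge0$ let $|k|$ be the number of its binary digits, with $|0|=0$. The Walsh function $w_k$ is defined on the non-negative integers by $w_k(x)=(-1)^{\sum k_\nu x_\nu}$, where $k_\nu$ and $x_\nu$ are the binary digits of $k$ and $x$. A dyadic interval of length $2^b$ consists of $2^b$ consecutive integers starting at a multiple of $2^b$. On such an interval the $w_k$ with $k<2^b$ are orthogonal, and every $w_k$ equals $\pm w_{k'}$, where $k'$ is the remainder of $k$ modulo $2^b$.

\medskip
Fix $s\ge 1$ and put $\ell=2^s$, $g=\ell/2$ and $I=\{0,\ldots,\ell-1\}$. For $f:I\to\R$ set $\|f\|^2=\frac 1\ell\sum_x f(x)^2$. Pair $x$ with $x+g$, and let $Pf\in\R^g$ be the vector of Walsh coefficients of the half-differences:
\[
(Pf)_k=\frac 1g\sum_{x=0}^{g-1}\frac{f(x)-f(x+g)}2\,w_k(x)=\frac1\ell\sum_{x\in I}f(x)w_k(x),\quad |k|=s.
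\]
The Euclidean length of $Pf$ is at most $\|f\|$. Further, $Pw_k=0$ when $|k|<s$, and the $Pw_k$ with $|k|=s$ form the standard basis of $\R^g$.

\medskip
We will use the usual Walsh wave packets. A {\sl packet} of level $a\in\{0,\ldots,s\}$ is a function $w_k\one_J$, where $J\subset I$ is a dyadic interval of length $2^{s-a}$ and $k<2^{s-a}$. Its {\sl depth} is $d=s-|k|$, so $d\ge a$, and its {\sl price} is $2^{-d/8}$. Define
\[
\cost(f)=\min\Big\{\sum_\varphi|\alpha_\varphi|\cdot\mbox{price}(\varphi): f=\sum_\varphi\alpha_\varphi\varphi\Big\},
\]
where $\varphi$ runs over the packets. This is a norm, and $\cost(w_k)\le1$ for every $k$.

\begin{lemma}\label{l:cost} Let $f:I\to[0,1]$ be such that each set $\{f>\alpha\}$, $\alpha\ge 0$, is an interval, and let $\bar f$ be the average of $f$. Then for all integers $k,v\ge0$
\begin{eqnarray}
\cost(fw_k)&\le& C2^{-(s-|k|)/10},\label{eq:fast}\\
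\cost(fw_k)&\le& 2^v\bar f+C2^{-v/10}.\label{eq:slow}
\end{eqnarray}
\end{lemma}

{\bf Proof.} As $f=\int_0^1\one_{\{f>\alpha\}}d\alpha$, it suffices to treat $f=\one_J$ for an interval $J$. Split $J$ into dyadic intervals, at most two of each length. This writes $w_k\one_J$ as a signed sum of packets, and those of level $a$ have depth at least $\max\{a,s-|k|\}$. Summing the prices over $a$ gives (\ref{eq:fast}). At most $2^v\bar f$ of the packets have level at most $v$, and the total price of the others is at most $2\sum_{a>v}2^{-a/8}$. This gives (\ref{eq:slow}).\qed

\medskip
The next lemma makes the two-valued choice mentioned in the introduction. Its proof is a counting argument, akin to the volume argument of Lov\'asz, Spencer, and Vesztergombi \cite{LSV}.

\begin{lemma}\label{l:choice} There is an absolute constant $\eps\in(0,1)$ with the following property. For every $s\ge1$ there is $u\in\{\frac12,1\}^g$ whose Euclidean distance from $\Z^g+PF$ is at least $\sqrt g/16$ for every $F$ with $\cost(F)\le\eps\ell$.
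\end{lemma}

{\bf Proof.} We first approximate the functions $F$ by a small family. There are at most $N=\ell2^{a-d}$ packets of level $a$ and depth $d$. They are orthogonal, and each has squared norm $2^{-a}$. In a cheapest representation of $F$ the absolute values of their coefficients sum to at most $R=\eps\ell2^{d/8}$. Round these coefficients towards zero to multiples of $\Delta=2^{a/2}$. The resulting change in $F$ has squared norm at most
\[
2^{-a}\min\{N\Delta^2,R\Delta\}=\ell\min\{2^{a-d},\eps2^{d/8-a/2}\}\le\ell\eps^{2/3}2^{-d/4},
\]
by the inequality $\min\{x,y\}\le x^{1/3}y^{2/3}$. Doing this for all pairs $a\le d$ gives a function $F'$ with
\[
\|F-F'\|\le\eps^{1/3}\sqrt\ell\,\sum_{d\ge0}(d+1)2^{-d/8}\le C\eps^{1/3}\sqrt\ell.
\]

For every $\beta>0$ the number of $y\in\Z^N$ with $\sum|y_\nu|\le\rho$ is at most
\[
e^{\beta\rho}\Big(\sum_{x\in\Z}e^{-\beta|x|}\Big)^N\le e^{\beta\rho+2N/\beta},
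\]
and the best $\beta$ makes this $\exp\sqrt{8N\rho}$. In our case $\rho=R/\Delta$, and $a\le d$ gives $N\rho\le\eps\ell^22^{-3d/8}$. Multiplying over all pairs $a\le d$ shows that there are at most $\exp(C\sqrt\eps\,\ell)$ possibilities for $F'$. Choose $\eps$ so small that this number is less than $e^{g/8}$ and that $\|F-F'\|\le\sqrt g/16$.

\medskip
Fix $F'$. If two points of $\{\frac12,1\}^g$ are both within $\sqrt g/8$ of $\Z^g+PF'$, then their difference is within $\sqrt g/4$ of $\Z^g$, so they differ in at most $g/4$ coordinates. By Hoeffding's inequality at most $2^ge^{-g/8}$ points differ from a given one in at most $g/4$ coordinates. Hence some $u$ is farther than $\sqrt g/8$ from all the sets $\Z^g+PF'$, and this $u$ has the required property.\qed

\medskip
Fix an integer $B\ge150/\eps$. Here is the result that we are going to prove.

\begin{theorem}\label{th:precise} There is an absolute constant $c>0$ with the following property. For all integers $L\ge1$ and $m\ge3\cdot2^L$ there is a matrix with $m$ rows, $4mB^{3L}$ columns, at most $2^L$ of them distinct, and entries in $[\frac14,\frac34]$, for which every preemptive schedule has length at least $M+cmL$.
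\end{theorem}

Theorem~\ref{th:main} follows by taking $L=\lfloor\log_2(m/3)\rfloor$ when $m\ge6$, and from $\mu(m)\ge m-1$ otherwise.

\section{Proof of Theorem \ref{th:precise}}

We begin with the matrix. Put $q=\lfloor m/2^L\rfloor\ge3$ and call machine $i$ {\sl inner} if $2^L\le i<(q-1)2^L$. At least $m/4$ machines are inner, and the first and the last are not. On the other machines every operation has length $\frac12$.

Set $M=2mB^{3L}$. For $s=1,\ldots,L$ Lemma~\ref{l:choice} supplies numbers $u_k\in\{\frac12,1\}$, $|k|=s$. For $1\le k<2^L$ take $n_k=u_kM/B^{|k|}$ jobs of {\sl type} $k$, and add $n_0$ jobs of type $0$ so that there are $2M$ jobs altogether. On an inner machine $i$ a job $j$ of type $k$ has
\[
4p_j(i)=2+w_k(i)\mbox{ if }k\ge1,\qquad 4p_j(i)=2-\sum_{k'\ge1}\frac{n_{k'}}{n_0}w_{k'}(i)\mbox{ if }k=0.
\]
Every row sum is $M$. The {\sl class} of a job of type $k$ is $|k|$. For $\sigma\ge1$
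\begin{equation}\label{eq:class}
\sum_{|k|=\sigma}n_k\le(2/B)^\sigma M.
\end{equation}
So at most $4M/B$ jobs have positive class, $n_0\ge M$, and all entries lie in $[\frac14,\frac34]$.

\medskip
Consider a preemptive schedule of length $M+D$. The last machine cannot start before time $(m-1)/4$, so $D\ge(m-1)/4$, and we may assume $L\ge26$. We may also assume $D\le mL$.

Say that a job is {\sl in the shop} if it has finished on the first machine and has not started on the last one. By time $t\in[0,M+D]$ at most $2t$ jobs have finished on the first machine. The last machine has worked for time at least $t-D$, so it has started at least $2(t-D)$ jobs. Thus there are never more than $2D$ jobs in the shop. Let $W_\sigma$ be the total time spent in the shop by the jobs of class $\sigma$, divided by $M$. Then
\begin{equation}\label{eq:stock}
\sum_\sigma W_\sigma\le2D(M+D)/M\le4D.
\end{equation}

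Let $I$ be a dyadic interval of $\ell=2^s$ inner machines, $s\le L$. A job is {\sl inside} $I$ when some, but not all, of its work on the machines of $I$ has been done. Let $Q_\sigma(I)$ be the total time spent inside $I$ by the jobs of class $\sigma$, divided by $M$. We claim that for $14\le s\le L$
\begin{equation}\label{eq:claim}
\eps\ell\le C\sum_\sigma2^{-|s-\sigma|/10}Q_\sigma(I).
\end{equation}

This implies the theorem. Indeed, a job inside $I$ is in the shop and is inside no other dyadic interval of the same length. So summing (\ref{eq:claim}) over the intervals of length $2^s$ gives $\eps m/4\le C\sum_\sigma2^{-|s-\sigma|/10}W_\sigma$. Summing over $s$ and using (\ref{eq:stock}) gives $\eps m(L-13)\le CD$.

\medskip
To prove (\ref{eq:claim}) identify $I$ with $\{0,\ldots,\ell-1\}$. This does not change $w_k$ when $|k|\le s$, and changes at most its sign otherwise. Write $Q_\sigma=Q_\sigma(I)$. Put $\tau=B^s$, choose $t$ uniformly from $[-\tau,M+D]$, and look at the time window $[t,t+\tau]$. Let $f_j(i)$ be the fraction of the operation $p_j(i)$ performed in the window, and let $h(i)$ be the time in the window during which machine $i$ does not work. Then
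\begin{equation}\label{eq:work}
\sum_jf_j(i)p_j(i)=\tau-h(i)\quad\mbox{and}\quad\E f_j(i)=\frac\tau{M+D+\tau}.
\end{equation}
By the choice of $M$ we have $\tau^2(D+\tau)\le M$. As $0\le h(i)\le\tau$ and $\E h(i)\le\tau(D+\tau)/M$, it follows that $\E\|h\|^2\le1$.

A job visits the machines in order. So $f_j$ is supported on an interval and equals one there, except possibly at the two ends, and Lemma~\ref{l:cost} applies to it. Call job $j$ {\sl full} if $f_j\equiv1$ on $I$, and {\sl partial} if $f_j$ is neither identically one nor identically zero on $I$. A partial job is inside $I$ at time $t$ or at time $t+\tau$. Hence the expected number of partial jobs of class $\sigma$ is at most $2Q_\sigma$.

\medskip
Let $z_k$ be the number of full jobs of type $k$, and set
\[
z=(z_k)_{|k|=s}\in\Z^g,\qquad u=(u_k)_{|k|=s},\qquad\theta=\frac{z_0M}{n_0\tau}.
\]
Note that $z_0n_k/n_0=\theta u_k$ when $|k|=s$. Multiply the first equation in (\ref{eq:work}) by four and apply $P$. The constants and the full jobs of classes $1,\ldots,s-1$ disappear, and we are left with
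\begin{equation}\label{eq:main}
u=z+4Ph+PF,
\end{equation}
where $F=F_1+F_2+F_3$ and
\[
F_1=(1-\theta)\sum_{|k|=s}u_kw_k,\qquad F_2=-\frac{z_0}{n_0}\sum_{|k|>s}n_kw_k,\qquad F_3={\sum_j}'\,4f_jp_j.
\]
The last sum is over all partial jobs and all full jobs of class greater than $s$.

Since $g\ge2^{13}$, Markov's inequality shows that $4\|h\|<\sqrt g/16$ with probability at least $\frac12$. When this happens, (\ref{eq:main}) and Lemma~\ref{l:choice} force $\cost(F)>\eps\ell$. Therefore
\begin{equation}\label{eq:lower}
\E\cost(F)\ge\eps\ell/2.
\end{equation}

\medskip
It remains to bound the three costs from above. We start with $F_1$. On any machine of $I$ the jobs of type $0$ have total length at least $(1-4/B)M$, and $z_0$ of these $n_0$ equal operations fit into the window. So $\theta\le1+8/B$. On the other hand, (\ref{eq:work}) gives $\E z_0\ge n_0\tau/(M+D+\tau)-2Q_0$, so $\E\theta\ge1-1/B-2Q_0/\tau$. Together these give $\E|1-\theta|\le17/B+2Q_0/\tau$, and
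\[
\E\cost(F_1)\le g\,\E|1-\theta|\le9\ell/B+(2/B)^sQ_0.
\]

Next, $\E z_0\le n_0\tau/M$ and $\tau(2/B)^s=\ell$, so by (\ref{eq:class})
\[
\E\cost(F_2)\le\ell\sum_{v\ge1}(2/B)^v\le4\ell/B.
\]

Finally consider $F_3$, and recall that the constant function $1$ is $w_0$. By (\ref{eq:fast}) the term of a partial job of class $\sigma$, $1\le\sigma\le s$, has cost at most $C2^{-(s-\sigma)/10}$. The same holds for $\sigma=0$, because by (\ref{eq:fast}) and (\ref{eq:class}) the cost is then at most
\[
C2^{-s/10}+C\sum_{\sigma'\ge1}(2/B)^{\sigma'}2^{-(s-\sigma')/10}\le C2^{-s/10}.
\]
The term of a job of class $s+v$, $v\ge1$, has cost at most $3\cdot2^v\bar f_j$ if the job is full. If it is partial, the cost is at most $3\cdot2^v\bar f_j+C2^{-v/10}$ by (\ref{eq:slow}). By (\ref{eq:class}) and (\ref{eq:work}) the expected sum of the $\bar f_j$ over this class is at most $\ell(2/B)^v$. Consequently
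\[
\E\cost(F_3)\le3\ell\sum_{v\ge1}(4/B)^v+C\sum_\sigma2^{-|s-\sigma|/10}Q_\sigma,
\]
and the first term here is at most $24\ell/B$.

\medskip
Adding the three estimates we get
\[
\E\cost(F)\le37\ell/B+C\sum_\sigma2^{-|s-\sigma|/10}Q_\sigma.
\]
As $37/B\le\eps/4$, comparison with (\ref{eq:lower}) proves (\ref{eq:claim}).\qed

\section{An upper bound that matches the example}\label{sec:upper}

By a {\sl block} we mean a non-empty intersection of a dyadic interval with $\{0,\ldots,m-1\}$. The blocks form a binary tree whose leaves are the machines. The {\sl pattern} of a job on a block $I$ is its restriction to $I$. Write $r(I)$ for the number of distinct patterns on $I$, and $R(I)$ for the sum of $r(J)$ over all blocks $J\subset I$, including $I$. Let $R(A)$ be the value of $R$ at the root.

\begin{theorem}\label{th:upper} If all entries of $A$ lie in $[\frac14,1]$, then $D(A)\le5R(A)$.
\end{theorem}

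{\bf Proof.} We first build a schedule on the whole time axis in which every job is repeated with period $M$. Let $n_\pi$ be the number of jobs with pattern $\pi$. Periodic arrival times are {\sl regular} for $I$ if, for each pattern $\pi$ on $I$, the arrivals of the jobs with this pattern form an arithmetic progression with difference $M/n_\pi$. We show by induction on $I$ that there are numbers $T_I(\pi)$ with
\[
\sum_\pi n_\pi T_I(\pi)\le4MR(I)
\]
and with the following property: for regular arrivals there is a periodic schedule on $I$ that finishes every job of pattern $\pi$ within time $T_I(\pi)$ of its arrival. Ties are always broken by a fixed order of the jobs.

\medskip
If $I$ is a single machine, then the work arriving in a closed interval of length $x$ is at most $x+r(I)$. Serving the jobs in order of arrival finishes each of them within time $r(I)$. This is enough because $n\le4M$.

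Otherwise let $J$ be the first of the two children of $I$. A pattern $\pi$ on $J$ is the restriction of $\nu_\pi$ patterns on $I$, where $\sum_\pi\nu_\pi=r(I)$. Its arrivals form a union of $\nu_\pi$ progressions. So, if $t_x$ is the time of the $x$th of them, the numbers $t_x-xM/n_\pi$ lie in an interval of length $\nu_\pi M/n_\pi$. Delays of at most this length make the arrivals regular for $J$. Schedule $J$ by induction, and hold each job until exactly $\nu_\pi M/n_\pi+T_J(\pi)$ has passed since its original arrival. This amount depends only on the pattern, so the jobs leave at times that are again regular for $I$. Treat the second child in the same way, and let $T_I$ be the sum of the two amounts. Then $\sum_\pi n_\pi T_I(\pi)$ exceeds the corresponding sums for the two children together by $2Mr(I)$, which completes the induction.

\medskip
Apply this to the root, with any regular arrivals. On average at most $4R(A)$ jobs have arrived and are unfinished, so there is a moment $t_0$ with at most this many. Each of the other jobs has a copy that is processed entirely within $[t_0,t_0+M]$, and we keep these copies. The remaining jobs are sent through the machines afterwards, one per unit of time, with a unit of time allowed for each operation. This takes time at most $4R(A)+m\le5R(A)$.\qed

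\medskip
In the matrix of Theorem~\ref{th:precise} a block coming from a dyadic interval of length $2^s$ carries at most $\min\{3\cdot2^s,2^L\}$ patterns. So $R(A)\le CmL$, and for this matrix
\[
cmL\le D(A)\le CmL.
\]
Theorem~\ref{th:upper} also shows that a matrix with entries in $[\frac14,1]$ can beat the order $m\log m$ only if some of its blocks carry many more patterns than machines.

\end{document}
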